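# Coupling-Independent Collider Constraints on Fast Dark Matter from a Momentum Sum Rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colliders limit the coupling of a vector mediator to the electron. To turn this into a limit on dark matter (DM) scattering, one normally has to choose the coupling $g_\psi$ to DM. We remove that input. The mediator field around a DM particle cannot carry more than all of its light-front momentum. This gives a sum rule that bounds the DM structure functions by the four-electron interaction, to all orders in the dark couplings and for any DM mass, spin or internal structure. A dense droplet saturates the bound in mean-field theory. For a Yukawa form factor we obtain $g_\psi^2\le100\max(1,m_\psi/m_{Z'})$. A signal of the size once reported by XENON1T then needs $m_{Z'}\lesssim1.6$ GeV, for every $g_\psi$ and every $m_\psi\ge m_{Z'}$. Production in the Sun, previously found to allow $m_{Z'}$ up to 200 GeV at $g_\psi=1$, allows only 0.8 GeV at that benchmark.

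## I. Introduction

The electron recoil excess of XENON1T [1] drew attention to a fast component of DM. Particles with $v\sim0.1$ fit it if their number density and electron cross-section satisfy $n_\psi\sigma_e\sim10^{-44}$–$10^{-43}\ {\rm cm}^{-1}$ [2] (see also [3]). XENONnT has since excluded the excess [4], but fast DM remains a target of xenon detectors [5]. It is therefore useful to know how large a signal other experiments allow.

Primulando, Julio and Uttayarat [6] studied this question for a Dirac fermion $\psi$ and a vector mediator $Z'$. They took $m_\psi=1$ MeV or 10 GeV, and $g_\psi=1$ or $g_\psi=g_e$. They found $m_{Z'}\lesssim1$ GeV if $\psi$ is produced in the halo, and $m_{Z'}\lesssim200$ GeV if it is produced in the Sun. Cosmological and supernova limits were added in Ref. [7].

Recent comparisons of accelerator and direct searches still fix the dark coupling, typically to $g_\psi^2/4\pi=0.5$ [8]. Such choices are motivated by the absence of a nearby Landau pole [9]. That argument does not apply to a strongly coupled sector. Nor does it apply to a bound state, whose total charge can be very large [10].

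Here we derive an inequality, Eq. (12), that replaces the choice of $g_\psi$. It yields a ceiling on $\sigma_e$, a ceiling on the inclusive recoil rate, and limits on the mediator mass that hold for all dark couplings.

Several ingredients are known. The null-plane commutators of a massive vector field are due to Soper [11]. Our positivity argument is the one behind the coset construction [12]. Vector boson distributions were expressed through structure functions in Refs. [13,14], and classical inequalities between charge, size and energy are discussed in Ref. [15]. Other first-principles limits on DM constrain the response of the target [16] or DM self-scattering [17]. To our knowledge, the bound on the DM side of the electron cross-section given here is new.

Section II defines the class of models. Section III derives the sum rule and collects the laboratory and flux limits. Section IV combines them, and Sec. V discusses their scope.

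## II. Models for Electron Recoils

We allow any number of massive vectors,

$$
\mathcal L=\sum_i\Big(-\tfrac14F_{i\,\mu\nu}F_i^{\mu\nu}+\tfrac12m_i^2V_i^2\Big)+\mathcal L_{\rm dark}-\bar e\gamma^\mu e\,U_\mu,\qquad U_\mu=\sum_ig_{e,i}V_{i\mu}.
\tag{1}
$$

The dark matter fields couple minimally to the $V_i$ through conserved currents, which are not spontaneously broken. Otherwise $\mathcal L_{\rm dark}$ is arbitrary. Higgs masses are treated at the end of Sec. III A. The particle $\psi$ is any stable one-particle state, elementary or composite. We work to lowest order in the $g_{e,i}$ and to all orders in everything else.

Current conservation gives $\partial\cdot U=0$, so that

$$
\langle0|U^\mu(x)U^\nu(0)|0\rangle=\int d\varrho(s)\int\frac{d^3k}{(2\pi)^32k^0}\Big(-g^{\mu\nu}+\frac{k^\mu k^\nu}{s}\Big)e^{-ik\cdot x},
\tag{2}
$$

with $k^2=s$ and $d\varrho\ge0$. Two moments will appear:

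$$
G=\int\frac{d\varrho(s)}{s},\qquad g_0^2=\int d\varrho(s).
\tag{3}
$$

The first is the strength of the induced interaction $-\frac12G(\bar e\gamma^\mu e)^2$ at low energy. The second is the squared electron coupling at the cutoff. For one $Z'$ at tree level, $G=g_e^2/m_{Z'}^2$ and $g_0=g_e$.

Let $\psi$, with momentum $p$, give momentum $q$ to an electron and turn into a dark state $X$ of mass $M_X\ge m_\psi$. We define

$$
Q^2=-q^2,\qquad y=1+\frac{M_X^2-m_\psi^2}{Q^2},\qquad \bar p=2p-yq,\qquad \beta=\frac{yQ}{\sqrt{\bar p^{\,2}}}.
$$

Then $\bar p\cdot q=0$ and $\bar p^{\,2}=4m_\psi^2+y^2Q^2$. Average $\langle p|U^\mu|X\rangle\langle X|U^\nu|p\rangle$ over the spin of $\psi$ and sum it over $X$, per unit $M_X^2$. Covariance and current conservation restrict the symmetric part of this tensor to

$$
H^{\mu\nu}=\bar p^\mu\bar p^\nu L+\bar p^{\,2}\,\Pi^{\mu\nu}T,\qquad
\Pi^{\mu\nu}=-g^{\mu\nu}+\frac{\bar p^\mu\bar p^\nu}{\bar p^{\,2}}-\frac{q^\mu q^\nu}{Q^2}.
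\tag{4}
$$

The structure functions $L$ and $T$ are sums of squared matrix elements, so they are non-negative.

Elastic scattering contributes $L_{\rm el}\,\delta(M_X^2-m_\psi^2)$ and $T_{\rm el}\,\delta(M_X^2-m_\psi^2)$, with $y=1$. We write $A(Q^2)=L_{\rm el}+T_{\rm el}$. A scalar with form factor $F$ has $L_{\rm el}=|F|^2$ and $T_{\rm el}=0$. A Dirac fermion with vertex $F\gamma^\mu$ has $L_{\rm el}=(1-\beta^2)|F|^2$ and $T_{\rm el}=\beta^2|F|^2$. In the convention of Ref. [6],

$$
\sigma_e=\frac{m_e^2}{\pi}A(0),
\tag{5}
$$

and the simplified model of that paper has $F=g_eg_\psi/(m_{Z'}^2+Q^2)$.

## III. Constraints

### A. Constraint from momentum conservation

We use light-front components $k^\pm=k^0\pm k^3$. On the plane $x^+=0$, consider

$$
O_0=U^+,\qquad O_j=\partial^+U^j-\partial^jU^+\quad(j=1,2),
$$

and their modes $\tilde O_a(k)=\int\frac12dx^-d^2x_\perp\,e^{ik\cdot x}O_a(x)$ for $k^+>0$. Each mode lowers the total momentum $\hat P^+$ by $k^+$.

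**Commutators.** Write $V_i=A_i-\partial B_i/m_i$, so that matter couples only to $A_i$, and choose the gauge $A_i^+=0$. The field $A_i^-$ is fixed by a constraint. Derivatives of $A_i^j$ and $B_i$ with respect to $x^+$ occur only in their free kinetic terms. These fields therefore obey free-field canonical commutation relations on the null plane, whatever the interactions [11].

The operators $O_0=-\sum_ig_{e,i}\partial^+B_i/m_i$ and $O_j=\sum_ig_{e,i}\partial^+A_i^j$ are linear in them. Their commutators are thus c-numbers, and can be evaluated in the vacuum. The polarization sums in Eq. (2) are $(k^+)^2/s$ for $O_0O_0$, $(k^+)^2\delta_{jl}$ for $O_jO_l$, and zero for $O_0O_j$. Hence

$$
[\tilde O_a(k),\tilde O_b^\dagger(k')]=\frac{k^+}{2}\,c_a\,\delta_{ab}\,(2\pi)^3\delta^3(k-k'),\qquad c_0=G,\quad c_{1,2}=g_0^2,
\tag{6}
$$

while $[\tilde O_a(k),\tilde O_b(k')]=0$.

**Positivity.** The momentum carried by these modes is

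$$
N=\sum_a\frac{2}{c_a}\int_{k^+>0}\frac{dk^+d^2k_\perp}{(2\pi)^3}\,\tilde O_a^\dagger\tilde O_a .
$$

We now show that

$$
N\le\hat P^+.
\tag{7}
$$

Let $N_\delta$ be the part of $N$ with $k^+>\delta$, and let $R=\hat P^+-N_\delta$. By Eq. (6), $R$ commutes with every mode with $k^+>\delta$. It also commutes with $\hat P^+$.

Suppose that $R$ has negative spectrum. Then there is a state on which $R\le-\epsilon<0$ and $\hat P^+$ is bounded above. Act on it with smeared modes $\tilde O_a$ supported in $k^+>\delta$. Each one preserves $R\le-\epsilon$ and lowers $\hat P^+$ by at least $\delta$. Since $\hat P^+\ge0$, all sufficiently long products give zero.

A longest nonzero product gives a state annihilated by all these modes. On it $N_\delta=0$, so $\hat P^+=R\le-\epsilon$, which is impossible. Thus $N_\delta\le\hat P^+$, and $\delta\to0$ gives Eq. (7). The argument makes no reference to modes with $k^+=0$.

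**Sum rule.** Take the expectation value of Eq. (7) in a narrow wave packet of $\psi$ with $p_\perp=0$, and average over spin. Insert a complete set of states between $\tilde O^\dagger$ and $\tilde O$. Every term is non-negative, so we may keep only those with $M_X\ge m_\psi$.

We have $\langle X|\tilde O_a(k)|p\rangle=(2\pi)^3\delta^3(p-k-p_X)\langle X|O_a(0)|p\rangle$, and the relativistic normalization of the two states supplies $1/(4p^+p_X^+)$. With $x=k^+/p^+$ and $p^+=1$,

$$
\int dM_X^2\int\frac{dx\,d^2k_\perp}{16\pi^3(1-x)}\left[\frac{H^{++}}{G}+\frac{H_\perp}{g_0^2}\right]\le1.
\tag{8}
$$

Here $H_\perp$ is the corresponding sum over $|\langle X|O_j|p\rangle|^2$.

To evaluate $H_\perp$, note that $f^\nu=q^+U^\nu-q^\nu U^+$ has $f^+=0$. Therefore $\sum_j|f^j|^2=-f\cdot f^*$, and $H_\perp=Q^2H^{++}-x^2H^\mu{}_\mu$. Using Eq. (4) and setting $\xi=yx$, we find

$$
H^{++}=(2-\xi)^2L+\Big[(2-\xi)^2-\frac{\xi^2}{\beta^2}\Big]T,
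\tag{9}
$$

$$
\frac{H_\perp}{Q^2}=\Big[(2-\xi)^2-\frac{\xi^2}{\beta^2}\Big]L+\Big[(2-\xi)^2+\frac{\xi^2}{\beta^2}\Big]T.
\tag{10}
$$

The mass-shell conditions give $(1-x)Q^2=k_\perp^2+xM_X^2-x(1-x)m_\psi^2$. Hence $d^2k_\perp=\pi(1-x)\,dQ^2$ and $4k_\perp^2/Q^2=(2-\xi)^2-\xi^2/\beta^2$. At fixed $Q^2$ and $M_X$, the range of $\xi$ is therefore $0<\xi<2\beta/(1+\beta)$. Over this range,

$$
\int d\xi\,(2-\xi)^2=\frac83w_3,\qquad\int d\xi\,\frac{\xi^2}{\beta^2}=\frac83(w_3-w_2),\qquad w_n\equiv1-\frac1{(1+\beta)^n}.
\tag{11}
$$

Since $dx=d\xi/y$, we arrive at our main result:

$$
\boxed{\ \int\frac{dQ^2\,dM_X^2}{6\pi^2\,y}\left[\frac{w_3L+w_2T}{G}+Q^2\,\frac{w_2L+(2w_3-w_2)T}{g_0^2}\right]\le1\ }
\tag{12}
$$

As a check, for a point-like fermion at large $Q$ the second term grows as $(g_\psi^2/6\pi^2)\ln Q^2$. This is the known momentum fraction radiated into transverse vector bosons.

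The argument applies to $O_0$ alone or to the $O_j$ alone, so either term in Eq. (12) is also a bound by itself. The first term involves no cutoff. If the mediator mass comes from a Higgs field, the commutator of $O_0$ is no longer a c-number, and only the second term should be kept.

### B. Constraints from collider physics

The electron magnetic moment limits $G$ however the mediators decay. Integrating the one-loop vector contribution over Eq. (2) gives

$$
\Delta a_e=\frac{m_e^2}{4\pi^2}\int d\varrho(s)\int_0^1dz\,\frac{z(1-z)^2}{m_e^2(1-z)^2+zs}\ \ge\ 0.95\,\frac{m_e^2G}{12\pi^2}.
\tag{13}
$$

The inequality holds when $\varrho$ has negligible weight below $(10\ {\rm MeV})^2$. To see this, let $\epsilon=m_e^2/s$. The $z$ integral is then at least $[1-3\epsilon\ln(1+1/\epsilon)]/(3s)$.

The measurement of Ref. [18], with either current value of $\alpha$ [19], allows at most $\Delta a_e=10^{-12}$. In the absence of cancellations with other new physics,

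$$
G<5\times10^{-4}\ {\rm GeV}^{-2}.
\tag{14}
$$

When a single $Z'$ dominates $\varrho$, we also use two collider limits on $g_e^2=Gm_{Z'}^2$.

- **LEP.** Electron pair data give $g_e\lesssim0.04$ for $m_{Z'}\lesssim200$ GeV, and $g_e\lesssim0.044\,m_{Z'}/(200\ {\rm GeV})$ above that mass [20].
- **BaBar.** Searches for visible and invisible decays limit the kinetic mixing to about $10^{-3}$ between 20 MeV and 8 GeV [21]. This corresponds to $g_e\lesssim3\times10^{-4}$. We use $g_e\le10^{-3}$, which allows a factor of ten in rate for different branching ratios. The limit does not cover narrow windows at hadronic resonances.

### C. Model independent constraints on the flux

Equation (12) will bound $\sigma_e/m_\psi$, so we need the mass density $\rho_\psi=m_\psi n_\psi$ of the fast component. We assume that it streams freely. The estimates in this subsection use standard arguments.

For production in the halo, we require that the local DM density $\rho$ be converted at a rate no greater than $\rho/t_0$, with $t_0=4\times10^{17}$ s. For decays, this is the lifetime condition of Ref. [6]. For annihilation, it is the depletion argument of Ref. [22].

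An NFW halo with local density $\rho_\odot=0.4\ {\rm GeV/cm^3}$ and scale radius 20 kpc satisfies $\rho(r)\le\rho_*R_0^2/r^2$, where $\rho_*=0.5\ {\rm GeV/cm^3}$ and $R_0=8.2$ kpc. Therefore

$$
\rho_\psi\le\frac{1}{vt_0}\int\frac{d^3r\,\rho_*R_0^2}{4\pi r^2|\mathbf r-\mathbf R_0|^2}=\frac{\pi^2\rho_*R_0}{4vt_0}=2.6\times10^{-5}\,\frac{0.1}{v}\ \frac{\rm GeV}{{\rm cm}^3}.
\tag{15}
$$

We round this up to $3\times10^{-5}\ {\rm GeV/cm^3}$ at $v=0.1$. The margin covers an extragalactic part as large as the mean cosmic DM density.

The Sun cannot capture more DM than strikes its surface, as noted in this context in Ref. [2]. The captured mass per unit time is at most $\pi R_\odot^2\rho_\odot\langle u+v_{\rm esc}^2/u\rangle$, where $u$ is the asymptotic DM speed and $v_{\rm esc}=618$ km/s. The average is 1750 km/s for the standard Maxwellian halo. In equilibrium, at $d=1$ AU,

$$
\rho_\psi\le\frac{R_\odot^2\rho_\odot}{4d^2v}\Big\langle u+\frac{v_{\rm esc}^2}{u}\Big\rangle=1.3\times10^{-7}\,\frac{0.1}{v}\ \frac{\rm GeV}{{\rm cm}^3},
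\tag{16}
$$

for any DM–proton cross-section. This is about 230 times below the halo ceiling.

## IV. Results

### A. Ceiling on the cross-section

We first make no assumption about the form factor. Define $\Lambda$ as the largest momentum such that $A(Q^2)\ge A(0)/4$ for all $Q\le\Lambda$. It measures the inverse range of the interaction, and equals $m_{Z'}$ in the simplified model.

For elastic scattering, $w_3\ge w_2$ and

$$
\frac1{w_2}\le1+\frac1{2\beta}\le\frac32+\frac{m_\psi}{Q}.
$$

The mean of $1/Q$ over $0<Q^2<\Lambda^2$ is $2/\Lambda$. Jensen's inequality then gives $\int_0^{\Lambda^2}w_2\,dQ^2\ge\Lambda^2/(3/2+2m_\psi/\Lambda)$. The first term of Eq. (12) now implies

$$
\sigma_e\le12\pi\,m_e^2\,G\,\frac{3\Lambda+4m_\psi}{\Lambda^3}
\tag{17}
$$

for any mass, spin and coupling. The same steps applied to the second term give Eq. (17) with $G$ replaced by $2g_0^2/\Lambda^2$. That version also covers Higgsed mediators.

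The constant improves if we know the shape. Take a scalar or a Dirac fermion whose form factor falls no faster than a Yukawa one,

$$
|F(Q^2)|\ge\frac{|F(0)|}{1+Q^2/m_{Z'}^2}.
\tag{18}
$$

Define the couplings by $g_e^2=Gm_{Z'}^2$ and $|F(0)|=g_eg_\psi/m_{Z'}^2$. Equation (9) gives $H^{++}=4(1-x)|F|^2$ for the fermion, and the larger value $(2-x)^2|F|^2$ for the scalar. Integrating Eq. (8) over $Q^2\ge x^2m_\psi^2/(1-x)$, we obtain

$$
g_\psi^2\le\frac{4\pi^2}{h(r)},\qquad h(r)=\int_0^1\frac{(1-x)^2\,dx}{1-x+r^2x^2},\qquad r=\frac{m_\psi}{m_{Z'}}.
\tag{19}
$$

The bound tends to $8\pi^2$ for $r\to0$ and behaves as $8\pi r$ for $r\to\infty$.

The function $h$ is decreasing. The substitution $z=rx$ gives $rh=\int_0^rdz\,u^2/(u+z^2)$ with $u=1-z/r$, so $rh$ is increasing. Since $h(1)=1-\pi/(3\sqrt3)$ and $4\pi^2/h(1)=99.8$,

$$
g_\psi^2\le100\,\max\!\left(1,\frac{m_\psi}{m_{Z'}}\right).
\tag{20}
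$$

A state with a larger charge must have a form factor softer than Eq. (18). It is then still subject to Eq. (17).

### B. Saturation

For a heavy spinless state, $\beta\simeq Q/2m_\psi$, and $F$ is the Fourier transform of the static potential $U^0$. The first term of Eq. (12) becomes

$$
\frac1{Gm_\psi}\int d^3x\,(U^0)^2\le1.
\tag{21}
$$

Consider a droplet of radius $R\gg1/m_{Z'}$, made of massless fermions with a small charge $g$. Let it be held together by a bag pressure $\mathcal B$, which a neutral scalar can supply [23]. In mean-field theory, with Fermi momentum $k_F$ and density $n=k_F^3/3\pi^2$, the potential is $U^0=g_egn/m_{Z'}^2$. The energy density and pressure are [24]

$$
\varepsilon=\frac34k_Fn+\frac{g^2n^2}{2m_{Z'}^2}+\mathcal B,\qquad P=\frac14k_Fn+\frac{g^2n^2}{2m_{Z'}^2}-\mathcal B.
$$

Equilibrium requires $P=0$, so $\varepsilon=k_Fn+g^2n^2/m_{Z'}^2$. The left side of Eq. (21) is then

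$$
\left(1+\frac{3\pi^2m_{Z'}^2}{g^2k_F^2}\right)^{-1},
$$

which tends to 1 for $gk_F\gg m_{Z'}$. At this order, the constant in Eq. (12) cannot be lowered.

In the same limit, the droplet has $A(0)=Gm_\psi\,(4\pi R^3/3)$ and $\Lambda=2.5/R$. Its cross-section is a factor of 7.3 below Eq. (17), so the growth of that bound with $m_\psi/\Lambda^3$ is attained. Here $\Lambda\ll m_{Z'}$. For composite DM, it is the range $1/\Lambda$ that the data constrain.

### C. Ceiling on the inclusive recoil rate

Equation (12) also bounds scattering summed over all final states with $M_X\ge m_\psi$. Let $\psi$ have energy $E$ and speed $v$, and let the electron be free and at rest. Let $K$ be the sum of the initial and final electron momenta, so that $K^2=4m_e^2+Q^2$ and $0<K\cdot\bar p=4m_eE-yQ^2$. Contracting Eq. (4) with the electron tensor $K^\mu K^\nu-q^\mu q^\nu-Q^2g^{\mu\nu}$ gives

$$
\frac{d\sigma}{dQ^2dM_X^2}=\frac{\big[(K\cdot\bar p)^2-Q^2\bar p^{\,2}\big]L+\big[(K\cdot\bar p)^2+(Q^2-4m_e^2)\bar p^{\,2}\big]T}{64\pi m_e^2E^2v^2}.
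\tag{22}
$$

Both $K$ and $\bar p$ are timelike, so $K^2\bar p^{\,2}\le(K\cdot\bar p)^2\le16m_e^2E^2$. This has two consequences.

First, $Q^2\bar p^{\,2}\le(K\cdot\bar p)^2-4m_e^2\bar p^{\,2}\le16m_e^2E^2v^2$. Equation (22) is therefore at most $(L+2v^2T)/(4\pi v^2)$.

Second, $\bar p^{\,2}\le4E^2$, which gives $\beta\le v$ and $y\le2E\beta/Q$. We also have $w_n\ge n\beta/(1+\beta)^2$ for $n=2,3$.

Recoils above an energy $E_0$ have $Q\ge Q_0=\sqrt{2m_eE_0}$. Restricting Eq. (12) to the accessible part of this region, we find

$$
\int dQ^2dM_X^2\,(3L+2T)\le\frac{12\pi^2G_0E(1+v)^2}{Q_0},\qquad\frac1{G_0}\equiv\frac1G+\frac{2Q_0^2}{3g_0^2}.
$$

The rate per electron thus obeys

$$
n_\psi v\,\sigma(E_R>E_0)\le\frac{\pi G_0\,(n_\psi E)}{v\,Q_0}\,(1+v)^2\max(1,3v^2).
\tag{23}
$$

Only the speed and the energy density $n_\psi E$ of the DM appear. The bound holds for arbitrarily light mediators.

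As an example, take the halo ceiling, $v=0.1$ and $E_0=2$ keV, and treat the electrons in xenon as free. The rate is then below $1.7\times10^{30}g_0^2$ per tonne-year. One event per tonne-year requires $g_0\gtrsim8\times10^{-16}$, whatever the dark couplings.

### D. Limits on the mediator mass

Combining Eqs. (5) and (20) gives

$$
n_\psi\sigma_e\le9.7\times10^{-38}\ {\rm cm}^{-1}\left(\frac{\rho_\psi}{3\times10^{-5}\,{\rm GeV/cm^3}}\right)\frac{G\ {\rm GeV}^5}{m_{Z'}^2\min(m_\psi,m_{Z'})}.
\tag{24}
$$

For an arbitrary form factor, Eq. (17) gives the same expression with $m_{Z'}\to\Lambda$ and an extra factor of 8.3. For $m_\psi\ge m_{Z'}$, both $g_\psi$ and $m_\psi$ have dropped out.

To compare with Ref. [6], we require $n_\psi\sigma_e\ge10^{-44}\ {\rm cm}^{-1}$ at $v=0.1$. Table I lists the resulting limits. They scale at most as the inverse cube root of the required signal.

**Table I.** Upper limits in GeV on $\Lambda$ (first row) and on $m_{Z'}$ (other rows). Every entry holds for all $g_\psi$.

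| Form factor | DM mass | Data | Halo | Sun |
|---|---|---|---|---|
| arbitrary, any spin | $m_\psi\ge\Lambda$ | $a_e$ | 34 | 5.6 |
| Eq. (18) | $m_\psi\ge m_{Z'}$ | $a_e$ | 17 | 2.8 |
| Eq. (18) | $m_\psi\ge m_{Z'}$ | LEP | 6.9 | 2.3 |
| Eq. (18) | $m_\psi\ge m_{Z'}$ | LEP and BaBar | 1.6 | 0.53 |
| Eq. (18) | $m_\psi\ge1$ MeV | LEP | 63 | 16 |

The LEP limit in the third row places the $Z'$ inside the range of BaBar, which then gives the fourth row. The last row is an estimate when $g_\psi$ is close to its maximum and $m_\psi<m_{Z'}/2$, because the $Z'$ is then broad.

Finally, we revisit the solar benchmarks of Ref. [6], which have $m_\psi=1$ MeV. Equation (16) requires $(m_{Z'}/{\rm GeV})^4\le4.2\times10^5\,g_e^2g_\psi^2$. For $g_\psi=1$, LEP gives $m_{Z'}\lesssim5.1$ GeV, and BaBar then gives $m_{Z'}\lesssim0.8$ GeV, in place of 200 GeV. For $g_\psi=g_e$, the same steps give $m_{Z'}\lesssim30$ MeV, and the window between 10 and 50 GeV closes. These two improvements follow from the geometric capture limit and do not need the sum rule.

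## V. Conclusions and Discussions

We have shown that the strength of the four-electron interaction limits DM–electron scattering through vector mediators, with no choice of dark coupling. The limit follows from the positivity of light-front momentum. It covers several mediators, strong coupling, any spin, composite states and inelastic scattering.

The conclusion of Ref. [6] that the mediator must be light now holds beyond its benchmarks. For a Yukawa form factor, we find $m_{Z'}\lesssim1.6$ GeV for every coupling and every $m_\psi\ge m_{Z'}$. Solar production is no longer an exception. For other form factors, the statement applies to the inverse range $\Lambda$.

Equation (12) rests on the canonical null-plane commutators, as the usual parton sum rules do. Our cross-sections are of lowest order in $g_e$, so they do not describe states whose potential is strong enough to invalidate the Born approximation. For a Higgsed mediator, the bound involves the coupling at the cutoff. Table I also depends on the flux assumptions of Sec. III C. A closer source, such as DM captured in the Earth, would require rescaling $\rho_\psi$ in Eq. (24).

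If $g_\psi$ is known to be of order one or smaller, inserting that value gives a stronger limit than Eq. (20). The sum rule gives the limit that remains when nothing is known about it.
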